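\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{dfn}[prop]{Definition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{rem}[prop]{Remark}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newenvironment{pf}{\noindent{\em Proof.} }{\hfill$\Box$\medskip}

\title{\sc On the Chern Numbers of Toric Fano Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Chern classes of a toric Fano manifold are effective, and its
Chern numbers $c_kc_1^{n-k}$ are positive. We answer in the negative
the question whether all its Chern numbers must be positive. There is
a K\"ahler--Einstein toric Fano $13$-fold of Picard number $3$ with
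$c_4c_3^3<0$. Moreover, for almost all partitions $\lambda$ of a large
integer $n$, the Chern number $c_\lambda$ is negative on some toric
Fano $n$-fold.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be a smooth projective variety of dimension $n$ over $\C$.
Every partition $\lambda=(\lambda_1\ge\dots\ge\lambda_\ell>0)$ of $n$
defines a Chern number
\[ c_\lambda(X)=\int_X c_{\lambda_1}(X)\cdots c_{\lambda_\ell}(X). \]
Demailly, Peternell and Schneider proved that all these numbers are
nonnegative if the tangent bundle of $X$ is nef \cite{DPS}. Ampleness
of $-K_X$ alone does not suffice: a smooth cubic threefold has
$c_3=-6$.

In that example the negative sign comes from cohomology of odd degree.
A smooth projective toric variety has no such cohomology, and each of
its Chern classes is represented by an effective cycle. If the variety
is also Fano, it follows that $c_kc_1^{n-k}>0$ for every $k$. In
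particular, all Chern numbers of toric Fano manifolds of dimension at
most $3$ are positive. Tables of $c_1^3$ for toric Fano $3$-folds, and
of $c_1^4$ and $c_1^2c_2$ for toric Fano $4$-folds, can be found in
\cite{Bat99}. These facts suggest the following question:

\medskip
{\em Are all Chern numbers of a toric Fano manifold positive?}
\medskip

We have not found this stated as a conjecture in print, and we know of
no earlier answer. The closest earlier results known to us concern
other characteristic numbers. Debarre used split projective bundles to
construct toric Fano manifolds with very large $c_1^n$ \cite{Deb}.
Castillo, Liu, Nill and Paffenholz exhibited a toric Fano manifold
whose anticanonical Hilbert polynomial has a negative coefficient
\cite{CLNP}. Such a coefficient is a combination of Chern numbers with
coefficients of both signs, so that result does not decide the
question.

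We show that the answer is negative. Theorem \ref{thirteen} gives an
explicit counterexample of dimension $13$. Our main result, Theorem
\ref{main}, states that $c_\lambda$ is negative on some toric Fano
$n$-fold whenever
\[ (n-\lambda_1)^2\ \ge\ 8000\,n\,\ell . \]
The proportion of partitions of $n$ satisfying this inequality tends
to $1$. Thus the Chern numbers which are positive on all toric Fano
$n$-folds form a set of density zero. We do not determine this set
exactly, and we do not determine the least dimension of a
counterexample.

The proof of the main result uses a family of $3^{n-2}$ Fano
$\PP^2$-bundles over $(\PP^1)^{n-2}$, described by their primitive
relations. On this family $c_\lambda$ is a function of degree at most
$2\ell-2$, and its components of degree at most $2$ can be computed
exactly. The component of degree $2$ turns out to be too large for the
function to be nonnegative. This last step is a variant of the
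level-$k$ inequalities from the analysis of Boolean functions, which
rest on Bonami's lemma \cite{Bon}, \cite[Chapters 9 and 10]{OD}.

\section{Chern classes of toric Fano manifolds}

\subsection{Primitive relations and cohomology}

Let $X$ be a smooth projective toric variety of dimension $n$ with fan
$\Sigma$. Let $w_1,\dots,w_N\in\Z^n$ be the primitive generators of
the rays of $\Sigma$, and let $D(w_j)\in H^2(X,\Q)$ be the classes of
the corresponding invariant divisors.

\begin{dfn}
{\rm (\cite{Bat91}.) A set $\mathcal P$ of generators is a
{\bf primitive collection} if it is minimal among the sets which do
not span a cone of $\Sigma$. Writing the sum of its elements in terms
of the generators of the smallest cone containing this sum, one gets
its {\bf primitive relation}
\[ \sum_{w\in\mathcal P}w=\sum_j a_jw_j,\qquad a_j\in\Z_{>0}. \]
The {\bf degree} of the relation is $|\mathcal P|-\sum_j a_j$.}
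\end{dfn}

We use two known statements. The first is
\cite[Proposition 2.3.6]{Bat99}. For the second see
\cite[\S 4.3 and \S 5.2]{Ful}.

\begin{prop}\label{crit}
The variety $X$ is Fano if and only if every primitive relation has
positive degree.
\end{prop}

\begin{prop}\label{ring}
The ring $H^*(X,\Q)$ is generated by the classes $D(w_j)$, subject to
the relations $\sum_j\mu(w_j)D(w_j)=0$ for all linear forms $\mu$ and
$\prod_{w\in\mathcal P}D(w)=0$ for all primitive collections
$\mathcal P$. The total Chern class is
$c(X)=\prod_j\bigl(1+D(w_j)\bigr)$.
\end{prop}

\begin{coro}\label{hook}
If $X$ is Fano, then $\int_X c_k(X)c_1(X)^{n-k}>0$ for $1\le k\le n$.
\end{coro}

\begin{pf}
By \ref{ring}, $c_k(X)$ is the sum of the classes of all orbit
closures of codimension $k$. Each of them has positive degree with
respect to the ample class $c_1(X)$.
\end{pf}

\subsection{Fano bundles over products of projective spaces}

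\begin{dfn}\label{bundle}
{\rm Fix positive integers $f,m_1,\dots,m_r$ and a sequence
$t=(t_1,\dots,t_r)$ in $\{0,\dots,f\}$. Consider the lattice with
basis
\[ v_1,\dots,v_f,\qquad u_{i,j}\quad(1\le i\le r,\ 1\le j\le m_i). \]
Define further vectors $v_0$ and $u_{i,0}$ by
\begin{equation}\label{rel}
 v_0+\dots+v_f=0,\qquad
 u_{i,0}+\dots+u_{i,m_i}=m_iv_{t_i}\quad(1\le i\le r).
\end{equation}
Take the cones spanned by those sets of these vectors which omit at
least one term from the left side of each relation (\ref{rel}). They
form the fan of a split $\PP^f$-bundle
\[ \pi:X\longrightarrow B=\PP^{m_1}\times\dots\times\PP^{m_r} \]
(see \cite[\S 4]{Bat91}). We call $X$ the {\bf bundle of type}
$(f;m_1,\dots,m_r;t)$.}
\end{dfn}

Let $x_i$ be the hyperplane class of the $i$-th factor of $B$. We use
the same notation for a class on $B$ and for its pull-back to $X$. For
$0\le a\le f$ put
\[ s_a=\sum_{i:\,t_i=a}m_ix_i,\qquad
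   l_a=\frac{s_0+\dots+s_f}{f+1}-s_a, \]
and let $\xi=\bigl(D(v_0)+\dots+D(v_f)\bigr)/(f+1)$. Note that
$\sum_a l_a=0$.

\begin{prop}\label{chern}
The bundle $X$ is a toric Fano manifold of Picard number $r+1$, and
\[ \prod_{a=0}^f(\xi+l_a)=0,\qquad
   c(X)=\prod_{i=1}^r(1+x_i)^{m_i+1}\prod_{a=0}^f(1+\xi+l_a). \]
Moreover, $\pi_*\xi^j=0$ for $j<f$, and $\pi_*\xi^f=1$.
\end{prop}

\begin{pf}
The primitive relations of $X$ are exactly the relations (\ref{rel}).
Their degrees are $f+1,1,\dots,1$, so $X$ is Fano by \ref{crit}. The
number of rays exceeds the dimension by $r+1$.

We have $D(u_{i,j})=x_i$ for $0\le j\le m_i$. If a linear form $\mu$
vanishes on all $u_{i,j}$ with $j\ge1$, then \ref{ring} gives
\[ \sum_a\mu(v_a)\bigl(D(v_a)+s_a\bigr)=0. \]
Here the $\mu(v_a)$ are arbitrary numbers with sum zero. Hence
$D(v_a)+s_a$ does not depend on $a$, and therefore $D(v_a)=\xi+l_a$.
Both displayed formulas now follow from \ref{ring}. The last assertion
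holds because $\xi$ restricts to the hyperplane class of a fibre.
\end{pf}

\section{Negative Chern numbers}

\subsection{A Fano manifold of dimension $13$}

Denote by $Y_m$ the bundle of type $(1;m,m;(0,1))$, that is,
\[ Y_m=\PP_{\PP^m\times\PP^m}
   \bigl(\mathcal O\oplus\mathcal O(m,-m)\bigr). \]

\begin{theo}\label{thirteen}
The manifold $Y_6$ is a toric Fano $13$-fold of Picard number $3$. It
admits a K\"ahler--Einstein metric, and
\[ c_4c_3^3(Y_6)=-3\,077\,870\,712 . \]
\end{theo}

\begin{pf}
The first assertion is contained in \ref{chern}. The fan of $Y_6$ is
preserved by all permutations of the $u_{1,j}$, by all permutations of
the $u_{2,j}$, and by the involution $v_0\leftrightarrow v_1$,
$u_{1,j}\leftrightarrow u_{2,j}$. By (\ref{rel}), a linear form
invariant under these automorphisms is zero. Batyrev and Selivanova
proved that every toric Fano manifold with this property admits a
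K\"ahler--Einstein metric \cite{BS}.

Put $\theta=2\xi$, and let $b_k$ be the component of degree $k$ of
$(1+x_1)^7(1+x_2)^7$. By \ref{chern},
\[ c_k(Y_6)=b_k+\theta b_{k-1},\qquad
   \theta^2=36(x_1-x_2)^2,\qquad \pi_*\theta=2 . \]
In the product $(b_4+\theta b_3)(b_3+\theta b_2)^3$ only the odd
powers of $\theta$ contribute to the integral. So $c_4c_3^3$ is twice
the coefficient of $x_1^6x_2^6$ in
\[ b_3^2\,(b_3^2+3b_2b_4)+36\,(x_1-x_2)^2\,b_2^2\,(3b_3^2+b_2b_4). \]
Write a binary form as the list of its coefficients. Then
\[ b_2=7\,(3,7,3),\quad b_3=7\,(5,21,21,5),\quad
   b_4=7\,(5,35,63,35,5), \]
and
\begin{align*}
 b_3^2&=7^2\,(25,\,210,\,651,\,932,\,651,\,210,\,25),\\
 b_2b_4&=7^2\,(15,\,140,\,449,\,651,\,449,\,140,\,15),\\
 b_3^2+3b_2b_4&=7^2\,(70,\,630,\,1998,\,2885,\,1998,\,630,\,70),\\
 3b_3^2+b_2b_4&=7^2\,(90,\,770,\,2402,\,3447,\,2402,\,770,\,90),\\
 (x_1-x_2)^2b_2^2&=7^2\,(9,\,24,\,-8,\,-50,\,-8,\,24,\,9).
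\end{align*}
The middle coefficient of a product of two symmetric sextics is the
scalar product of their lists. Hence
\[ c_4c_3^3=2\cdot7^4\,(5\,558\,316-36\cdot172\,202)
   =-4802\cdot640\,956, \]
which is the stated number.
\end{pf}

\subsection{Chern numbers of $\PP^2$-bundles over $(\PP^1)^r$}

Let $n\ge4$ and $r=n-2$. Put $\Omega=\{0,1,2\}^r$, and denote by $\E$
the average over $\Omega$. For $t\in\Omega$ let $X_t$ be the bundle of
type $(2;1,\dots,1;t)$. It is a toric Fano $n$-fold. We study
$c_\lambda(X_t)$ as a function of $t$.

\begin{dfn}
{\rm A real function on $\Omega$ is {\bf pure of degree $k$} if it is
a linear combination of products $h_1(t_{i_1})\cdots h_k(t_{i_k})$,
where $i_1,\dots,i_k$ are distinct and each $h_j$ has mean zero. It
has {\bf degree at most $d$} if it is a sum of pure functions of
degrees $0,\dots,d$.}
\end{dfn}

Two such products with different sets of indices are orthogonal with
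respect to $\E$. In particular, pure functions of different degrees
are orthogonal. Let $\omega$ be a primitive cube root of unity, and
put
\[ z=\sum_{i=1}^r\omega^{t_i},\qquad
   g_{ij}=\omega^{t_i-t_j}+\omega^{t_j-t_i},\qquad
   g=\sum_{i<j}g_{ij}=|z|^2-r . \]
The function $g_{ij}$ equals $2$ if $t_i=t_j$ and $-1$ otherwise. Let
$h_a(t_i)$ be $-2/3$ if $t_i=a$ and $1/3$ otherwise. Then $h_a$ has
mean zero, and
\begin{equation}\label{gij}
 g_{ij}=3\sum_{a=0}^2h_a(t_i)h_a(t_j).
\end{equation}
So $g$ is pure of degree $2$. Since $\E g_{ij}^2=2$, we have
\begin{equation}\label{gsq}
 \E g^2=r(r-1).
\end{equation}

\begin{dfn}\label{ab}
{\rm Divide a set of $n$ elements into blocks of sizes
$\lambda_1,\dots,\lambda_\ell$. For a partition $\nu$, let $N_\nu$ be
the number of subsets whose nonempty intersections with the blocks
have the parts of $\nu$ as their sizes. We put
\[ \alpha=9N_{11}+6N_2,\qquad
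   \beta=81N_{1111}+36N_{211}+12N_{22}. \]}
\end{dfn}

Since $N_{11}+N_2=\binom n2$, we have $0<\alpha<9n^2/2$.

\begin{prop}\label{expand}
The function
\[ F(t)=\frac{\lambda_1!\cdots\lambda_\ell!}{\alpha\,2^r\,r!}\;
   c_\lambda(X_t) \]
has degree at most $2\ell-2$. Its pure components of degrees $0$, $1$
and $2$ are
\[ 1,\qquad 0,\qquad \frac{\beta}{12\,\alpha\,r(r-1)}\;g . \]
\end{prop}

\begin{pf}
Put $y=2(x_1+\dots+x_r)$ and $Q=\frac12(l_0^2+l_1^2+l_2^2)$. Since
$x_i^2=0$, we have $\prod_i(1+x_i)^2=e^y$. By \ref{chern},
\begin{equation}\label{cubic}
 \xi^3=Q\xi-l_0l_1l_2
\end{equation}
and
\[ c(X_t)=e^y(1+\theta_1+\theta_2),\qquad
   \theta_1=3\xi,\quad \theta_2=3\xi^2-Q . \]
Thus
$k!\,c_k(X_t)=y^k+k\,\theta_1y^{k-1}+k(k-1)\,\theta_2y^{k-2}$. Let
$\Theta_j$ be the component of degree $j$ of
\[ \prod_{i=1}^\ell
   \bigl(1+\lambda_i\theta_1+\lambda_i(\lambda_i-1)\theta_2\bigr), \]
where $\theta_1$ and $\theta_2$ have degrees $1$ and $2$. It vanishes
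for $j>\min(2\ell,n)$. The projection formula gives
\begin{equation}\label{sum}
 \lambda_1!\cdots\lambda_\ell!\;c_\lambda(X_t)
 =\sum_{k=0}^{\min(2\ell-2,\,r)}\int_B(\pi_*\Theta_{k+2})\,y^{r-k}.
\end{equation}

Reducing $\Theta_{k+2}$ by (\ref{cubic}), we see that
$\pi_*\Theta_{k+2}$ is a homogeneous polynomial of degree $k$ in
$l_0,l_1,l_2$ whose coefficients do not depend on $t$. We have
\[ l_a=\sum_{i=1}^rh_a(t_i)\,x_i . \]
Only squarefree monomials in the $x_i$ are nonzero. Therefore the
$k$-th term of (\ref{sum}) is pure of degree $k$.

It remains to compute the first three terms. By (\ref{cubic}),
\[ \pi_*\xi^2=1,\qquad \pi_*\xi^3=0,\qquad \pi_*\xi^4=Q . \]
Hence $\pi_*\theta_1^2=9$, $\pi_*\theta_2=3$,
$\pi_*\theta_1^3=\pi_*(\theta_1\theta_2)=0$, and
\[ \pi_*\theta_1^4=81Q,\qquad \pi_*(\theta_1^2\theta_2)=18Q,\qquad
   \pi_*\theta_2^2=3Q . \]
Since $\lambda_i(\lambda_i-1)=2\binom{\lambda_i}{2}$, we have
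\[ \Theta_2=N_{11}\theta_1^2+2N_2\theta_2,\qquad
   \Theta_4=N_{1111}\theta_1^4+2N_{211}\theta_1^2\theta_2
            +4N_{22}\theta_2^2 . \]
So $\pi_*\Theta_2=\alpha$, $\pi_*\Theta_3=0$ and
$\pi_*\Theta_4=\beta Q$. By (\ref{gij}),
$Q=\frac13\sum_{i<j}g_{ij}x_ix_j$. It follows that
\[ \int_By^r=2^rr!,\qquad
   \int_BQ\,y^{r-2}=\frac{2^{r-2}(r-2)!}{3}\,g . \]
Dividing (\ref{sum}) by $\alpha\,2^rr!$, we obtain the statement.
\end{pf}

By orthogonality and (\ref{gsq}), this gives:

\begin{coro}\label{moments}
One has $\E F=1$ and $\E(Fg)=\beta/(12\alpha)$.
\end{coro}

\begin{rem}\label{two}
{\rm If $\ell=2$, then \ref{expand} determines $F$ completely. Take
$\lambda=(121,121)$, so that $r=240$, and let each of the values
$0,1,2$ occur $80$ times in $t$. Then $g=-r$, $\alpha=218\,889$ and
$\beta=12\cdot7260^2$. Hence
\[ F(t)=1-\frac{7260^2}{218\,889\cdot239}
       =1-\frac{52\,707\,600}{52\,314\,471}<0 . \]
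So the middle Chern class of a toric Fano manifold can have negative
self-intersection.}
\end{rem}

\subsection{Nonnegative functions of small degree}

Put $\|f\|_p=(\E|f|^p)^{1/p}$. The next statement is the version of
Bonami's lemma for $\Omega$. Its proof is the usual induction (compare
\cite[\S 9.1]{OD}), which we include to fix the constant.

\begin{lem}\label{bonami}
If $f$ has degree at most $d$, then $\|f\|_4^2\le5^d\,\|f\|_2^2$.
\end{lem}

\begin{pf}
We use induction on the number $r$ of variables. The statement is
clear if $r=0$ or $d=0$. Let $1,\chi,\psi$ be an orthonormal basis of
the real functions of $t_r$. Write $f=p+a\chi+b\psi$, where $p,a,b$
depend only on $t_1,\dots,t_{r-1}$. Then $p$ has degree at most $d$,
and $a,b$ have degree at most $d-1$.

Fix $t_1,\dots,t_{r-1}$ and put $\rho=(a^2+b^2)^{1/2}$. The function
$h=a\chi+b\psi$ of $t_r$ has mean $0$ and mean square $\rho^2$. As it
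is defined on three points, this implies $|h|\le\sqrt2\,\rho$. Hence
the average of $f^4$ over $t_r$ is at most
\[ p^4+6p^2\rho^2+4\sqrt2\,|p|\rho^3+2\rho^4
   \le p^4+10p^2\rho^2+4\rho^4\le(p^2+5\rho^2)^2 . \]
By the triangle inequality and the induction hypothesis,
\begin{align*}
 \|f\|_4^2\le\|p^2+5a^2+5b^2\|_2
 &\le\|p\|_4^2+5\|a\|_4^2+5\|b\|_4^2\\
 &\le5^d\bigl(\|p\|_2^2+\|a\|_2^2+\|b\|_2^2\bigr).
\end{align*}
The last expression equals $5^d\|f\|_2^2$.
\end{pf}

\begin{lem}\label{gauss}
One has $\E\exp\bigl(|z|^2/(3r)\bigr)\le2$.
\end{lem}

\begin{pf}
Hoeffding's lemma \cite{Hoe} states that a random variable $Z$ with
mean zero and with values in an interval of length $L$ satisfies
$\E e^Z\le e^{L^2/8}$. Identify $\C$ with the Euclidean plane. For
$\tau\in\R^2$, the variables $\langle\tau,\omega^{t_i}\rangle$ are
independent, have mean zero, and take values in an interval of length
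at most $\sqrt3\,|\tau|$. Thus
\[ \E\exp\langle\tau,z\rangle\le\exp(3r|\tau|^2/8). \]
Substitute $\tau=\sqrt{2/(3r)}\,\gamma$ and integrate over $\gamma$
with respect to the standard Gaussian measure on $\R^2$. The left side
becomes $\E\exp\bigl(|z|^2/(3r)\bigr)$. The right side becomes the
Gaussian mean of $\exp(|\gamma|^2/4)$, which is $2$.
\end{pf}

\begin{prop}\label{level}
Let $f$ be a nonnegative function on $\Omega$ of degree at most $d$
with $\E f=1$. Then
\[ \E(fg)\le3r\,(d\log25+\log2). \]
\end{prop}

\begin{pf}
By H\"older's inequality and \ref{bonami},
\[ (\E f^2)^3\le(\E f)^2\,\E f^4\le25^d\,(\E f^2)^2 . \]
So $\E f^2\le25^d$. Put $G=|z|^2/(6r)$. Since $f$ is a probability
density, Jensen's inequality applies. Together with the
Cauchy--Schwarz inequality and \ref{gauss}, it gives
\[ \exp\E(fG)\le\E(fe^G)
   \le\bigl(\E f^2\cdot\E e^{2G}\bigr)^{1/2}
   \le(2\cdot25^d)^{1/2}. \]
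Take logarithms and use $g\le|z|^2=6rG$.
\end{pf}

\subsection{The main theorem}

\begin{prop}\label{criterion}
If $\beta\ge240\,\alpha\,r\,\ell$, then $c_\lambda(X_t)<0$ for some
$t\in\Omega$.
\end{prop}

\begin{pf}
Assume the contrary. Then the function $F$ from \ref{expand} is
nonnegative. By \ref{moments} and \ref{level},
\[ \frac{\beta}{12\alpha}=\E(Fg)
   \le3r\bigl((2\ell-2)\log25+\log2\bigr)<20\,r\ell, \]
because $6\log25<20$ and $3\log2<20$. This contradicts the hypothesis.
\end{pf}

\begin{theo}\label{main}
Let $\lambda=(\lambda_1\ge\dots\ge\lambda_\ell>0)$ be a partition of
$n$ such that
\[ (n-\lambda_1)^2\ge8000\,n\,\ell . \]
Then there exists a toric Fano manifold $X$ of dimension $n$ with
$c_\lambda(X)<0$. One can take for $X$ a $\PP^2$-bundle over
$(\PP^1)^{n-2}$.
\end{theo}

\begin{pf}
Put $m=n-\lambda_1$. The hypothesis implies $n>m\ge8000$. We first
divide the blocks of \ref{ab} into two groups, of total sizes $a$ and
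$b=n-a$, so that
\[ a,b\ge100,\qquad ab\ge\tfrac29\,nm . \]
If $\lambda_1\ge n/3$, take $a=\lambda_1$ and $b=m$. Otherwise let $a$
be the first partial sum $\lambda_1+\dots+\lambda_j$ which is at least
$n/3$. Then $a<2n/3$, and so $ab\ge2n^2/9$.

A subset consisting of two elements from each group meets every block
in at most two elements. It is therefore counted in
$N_{1111}+N_{211}+N_{22}$. Hence
\[ \beta\ge12\binom a2\binom b2
   \ge3\cdot0.99^2\cdot\frac4{81}\,n^2m^2>\frac{n^2m^2}{7}
   \ge\frac{8000}{7}\,n^3\ell>1080\,n^3\ell . \]
On the other hand, $\alpha<9n^2/2$ and $r<n$ give
$240\,\alpha r\ell<1080\,n^3\ell$. The statement follows from
\ref{criterion}.
\end{pf}

\begin{coro}\label{almost}
The proportion of partitions $\lambda$ of $n$ such that $c_\lambda$ is
negative on some toric Fano $n$-fold tends to $1$ as $n\to\infty$.
\end{coro}

\begin{pf}
By a theorem of Erd\H os and Lehner \cite{EL}, the proportion of
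partitions of $n$ with more than $\sqrt n\log n$ parts tends to $0$.
By conjugation, the same holds for partitions with
$\lambda_1>\sqrt n\log n$. For large $n$, all remaining partitions
satisfy the hypothesis of \ref{main}.
\end{pf}

\begin{rem}
{\rm Some restriction on the number of parts is necessary in
\ref{main}, as \ref{hook} shows. The constant $8000$ is not optimal;
see \ref{two}. The theorem gives no information on partitions with
many small parts, such as $(2,\dots,2)$.}
\end{rem}

\section{Table of examples}

The first five rows of the table are computed from \ref{chern} and
\ref{expand}. They agree with the values for the types
$\mathcal C_5$, $D_7$ and $D_{17}$ in \cite{Bat99}, which checks the
signs and normalizations in our formulas. The last two rows are the
explicit examples found above.

\begin{center}
\begin{tabular}{|l|c|c|c|r|l|}\hline
$X$ & $n$ & $b_2$ & $c_\lambda$ & value & reference\\ \hline
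$Y_1$ & 3 & 3 & $c_1^3$ & $44$ & $\mathcal C_5$\\ \hline
$X_{(0,0)}$ & 4 & 3 & $c_1^4$ & $486$ & $D_7$\\ \hline
$X_{(0,0)}$ & 4 & 3 & $c_2c_1^2$ & $216$ & $D_7$\\ \hline
$X_{(0,1)}$ & 4 & 3 & $c_1^4$ & $405$ & $D_{17}$\\ \hline
$X_{(0,1)}$ & 4 & 3 & $c_2c_1^2$ & $198$ & $D_{17}$\\ \hline
$Y_6$ & 13 & 3 & $c_4c_3^3$ & $-3\,077\,870\,712$ &
 \ref{thirteen}\\ \hline
$X_t$ with $z=0$ & 242 & 241 & $c_{121}^2$ & negative &
 \ref{two}\\ \hline
\end{tabular}
\end{center}

\end{document}
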